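\documentclass[a4paper,12pt]{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{times}
\usepackage{microtype}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NS}{\operatorname{NS}}
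\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[The asymptotic dimension of automorphism groups]
{The asymptotic dimension of automorphism groups of algebraic varieties with pseudo-effective log canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a smooth complex quasi-projective variety with pseudo-effective log canonical divisor, and let $\Gamma_V=\Aut(V)/\Aut^0(V)$.
We construct an integral piecewise linear action of $\Gamma_V$ on a finite union of cones, for which the degree of an automorphism is comparable to the norm of the image of one lattice point.
This extends the theorem of Lieberman and Fujiki to open varieties, and implies that $\Gamma_V$ has finite asymptotic dimension.
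For affine $V$ of dimension $n$ with $\bar\kappa(V)=0$, we prove a unique continuation theorem on the essential skeleton.
It follows that the asymptotic dimension of $\Gamma_V$, and the growth of the number of its elements of bounded degree, are at most those of $\GL_n(\bZ)$.
The algebraic torus attains both bounds.
\end{abstract}

\subjclass[2020]{14J50, 14E07, 14E30, 20F69}
\keywords{automorphism, logarithmic Kodaira dimension, essential skeleton, asymptotic dimension}

\maketitle

\section{Introduction}

\noindent
All varieties are defined over $\bC$.
Let $V$ be a smooth quasi-projective variety of dimension $n\ge 1$.
By a {\it completion} of $V$ we mean a smooth projective variety $X\supseteq V$ such that $D\coloneqq X\setminus V$ is a simple normal crossing (SNC) divisor.
Neither the logarithmic Kodaira dimension $\bar\kappa(V)\coloneqq\kappa(X,K_X+D)$ nor the pseudo-effectivity of $K_X+D$ depends on $X$.
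We write $\Aut^0(V)$ for the normal subgroup of $\Aut(V)$ generated by the connected algebraic subgroups, and put
\[
\Gamma_V\coloneqq \Aut(V)/\Aut^0(V).
\]
Fix a very ample divisor $H$ on $X$.
The {\it degree} of $g\in\Aut(V)$, viewed as a birational self-map of $X$, is $\deg g\coloneqq g^*H\cdot H^{n-1}$.
Another choice of $(X,H)$ changes the degree by a bounded factor (cf.~\cite{Dang20}).
The degree of an element of $\Gamma_V$ is the least degree of a representative.

Suppose that $K_X+D$ is pseudo-effective.
The connected part of $\Aut(V)$ is then understood.
By Iitaka \cite{Iitaka77} when $\bar\kappa(V)\ge0$, and by Hu \cite[Theorem 1.1]{Hu} in general, it is a semi-abelian variety of dimension at most $n$ (see Remark \ref{rmk_neutral}).
This paper is about the remaining part $\Gamma_V$.

For projective $V$, the basic structure theorem is due to Lieberman \cite{Lieberman78} and Fujiki \cite{Fujiki78}: the group $\Gamma_V$ acts on the N\'eron--Severi group with finite kernel.
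Thus, although it need not be finitely generated \cite{Lesieutre18}, it is a group of integer matrices up to a finite group.
For open $V$ this argument only reaches the automorphisms of a fixed completion, and an automorphism of $V$ may extend to no completion at all.
Our first theorem supplies a substitute, in which linear maps are replaced by piecewise linear ones.

A {\it cone complex} is a finite union $\Omega$ of rational polyhedral cones in some $\bR^m$.
A map from $\Omega$ to $\bR^{m'}$ is {\it PL} if $\Omega$ is a finite union of rational polyhedral cones, on each of which the map is given by an integer matrix.
A map $\Phi\colon\Gamma\to\Lambda$ between countable groups is {\it regular} if its fibres have bounded cardinality and, for every $s\in\Gamma$, the set
\[
\{\Phi(s\gamma)\Phi(\gamma)^{-1} : \gamma\in\Gamma\}
\]
is finite (cf.~\cite{BST12}).
A homomorphism with finite kernel is an example.
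We write $\asdim$ for Gromov's asymptotic dimension \cite{Gromov93}, which is recalled in \S\ref{sub_PL}.

\begin{thm}\label{ThmA}
Let $V$ be a smooth quasi-projective variety with a completion $(X,D)$ such that $K_X+D$ is pseudo-effective.
Then $\Gamma_V$ is countable, and there is an integer $m\ge 1$ with the following properties.
\begin{enumerate}[{\em (1)}]
\item The group $\Gamma_V$ acts by PL maps on a cone complex in $\bR^m$.
This complex contains a lattice point $w$ with finite stabilizer such that, for some constant $C>0$,
\[
C^{-1}\deg g\le \|g\cdot w\|\le C\deg g\quad\text{for all } g\in\Aut(V).
\]
\item There is a regular map $\Gamma_V\to\GL_m(\bZ)$. In particular, $\asdim\Gamma_V<\infty$.
\item The number of elements of $\Gamma_V$ of degree at most $R$ is $O(R^m)$.
\end{enumerate}
\end{thm}

The proof uses neither the minimal model program nor abundance.
Some hypothesis on $K_X+D$ is needed, since there are affine surfaces for which $\Gamma_V$ is uncountable \cite{BD15}.

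The complex in Theorem \ref{ThmA} is built from curve classes and from the {\it essential skeleton} $\Sigma$ of $V$, a cone complex of valuations of dimension at most $n$ (see \S\ref{sub_skeleton}).
Skeleta of this kind go back to Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise \cite{KS06,MN15}; see \cite{BM19} for pairs.
For a log Calabi--Yau variety, $\Sigma$ is the space of tropical points of \cite{FG09,GHK15}.
The action of automorphisms on it is familiar, and has recently been studied in the affine case by Liu \cite{Liu26}.
What is new in Theorem \ref{ThmA}, as far as we know, is that a PL action controls the whole group for every $V$, together with the consequences (2) and (3).

Next we ask for a discrete counterpart of the bound $\dim\Aut^0(V)\le n$.
For affine varieties with $\bar\kappa=0$ there is an optimal one.
It rests on the fact that automorphisms act on $\Sigma$ with a rigidity that general PL maps do not have.

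\begin{thm}\label{ThmB}
Let $V$ be a smooth affine variety of dimension $n$ with $\bar\kappa(V)=0$.
Let $d\le n$ be the dimension of its essential skeleton $\Sigma$.
\begin{enumerate}[{\em (1)}]
\item An automorphism of $V$ which is the identity on a non-empty open subset of $\Sigma$ is the identity on $\Sigma$.
Such automorphisms form a finite extension of $\Aut^0(V)$.
\item There is a regular map $\Gamma_V\to\GL_d(\bZ)$. In particular,
\[
\asdim\Gamma_V\le\asdim\GL_n(\bZ)\le \tfrac12 n(n+1)-1.
\]
\item The number of elements of $\Gamma_V$ of degree at most $R$ is $O(R^{d(d-1)})$.
\end{enumerate}
\end{thm}

The key step, Lemma \ref{lemma_improve}, improves the poles of a function without changing its leading term.
It is close in spirit to the valuative independence theorem of Blum and Liu \cite{BL26}.
We prove it directly from an injectivity theorem.

\begin{rmk}
For $V=\bG_m^n$ we have $\Gamma_V=\GL_n(\bZ)$, and the degree is comparable to the matrix norm.
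So the first inequality in (2) is an equality, and the exponent in (3) is attained by \cite{DRS93}.
If $\bar\kappa(V)>0$, there is no bound in terms of $n$.
Indeed, let $C$ be $\bP^1$ minus $r+1\ge3$ points and let $V=C\times\bG_m$.
Multiplication by the units of $C$ gives a subgroup $\bZ^r\le\Gamma_V$.

Brion's surface $V=\bA^2\setminus\{xy=1\}$, discussed in \cite{Hu}, already shows why completions are not enough.
With $u=xy-1$, the map $(x,y)\mapsto(ux,u^{-1}y)$ is an automorphism whose iterates have linearly growing degrees.
No automorphism of a smooth projective surface has this growth.
\end{rmk}

Asymptotic dimension does not increase on passing to a subgroup, and it equals the Hirsch length for polycyclic groups \cite{DS06}.
Together with Yu's theorem \cite{Yu98} on spaces of finite asymptotic dimension, this gives the following consequence of the two theorems.

\begin{cor}\label{CorA}
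Let $V$ be as in Theorem \ref{ThmA}.
Then the polycyclic subgroups of $\Gamma_V$ have bounded Hirsch length, and every finitely generated subgroup of $\Gamma_V$ satisfies the coarse Baum--Connes conjecture.
If $V$ is affine and $\bar\kappa(V)=0$, the Hirsch length is at most $\frac12n(n+1)-1$.
\end{cor}

\section{Proof of Theorem \ref{ThmA}}

We begin with the group theory, which reduces assertion (2) to assertion (1).
We then construct the action.

\subsection{Piecewise linear actions}\label{sub_PL}

Let $\Gamma$ be a countable group and $F\subseteq\Gamma$ a finite symmetric subset.
Consider the graph on $\Gamma$ with edges $\{\gamma,s\gamma\}$ for $s\in F$.
The {\it $F$-components} of a subset of $\Gamma$ are the connected components of the induced subgraph.
One has $\asdim\Gamma\le a$ if and only if, for every $F$, the group is a union of $a+1$ subsets whose $F$-components have bounded cardinality.
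This is the usual definition for a proper right-invariant metric, because $F$-connected sets have bounded cardinality exactly when they have bounded diameter.
By \cite{Ji04},
\begin{equation}\label{eq_Ji}
\asdim\GL_m(\bZ)\le\tfrac12m(m+1)-1\quad\text{for } m\ge1.
\end{equation}

\begin{lemma}[{cf.~\cite{BST12}}]\label{lemma_regular}
If $\Phi\colon\Gamma\to\Lambda$ is regular, then $\asdim\Gamma\le\asdim\Lambda$.
\end{lemma}
\begin{proof}
Given $F$, the set $F'\coloneqq\{\Phi(s\gamma)\Phi(\gamma)^{-1}: s\in F,\ \gamma\in\Gamma\}$ is finite and symmetric.
The map $\Phi$ sends $F$-connected sets to $F'$-connected sets, and its fibres have bounded cardinality.
So a cover of $\Lambda$ which works for $F'$ pulls back to a cover of $\Gamma$ which works for $F$.
\end{proof}

Let $\Omega\subseteq\bR^m$ be a cone complex, and fix a rational fan with support $\Omega$.
Write $\langle\rho\rangle$ for the linear span of a cone $\rho$.
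A {\it generic germ} is a polynomial map $c\colon\bR\to\bR^m$ for which there is a maximal cone $\rho(c)$ of the fan such that $c(t)$ lies in the relative interior of $\rho(c)$ for all small $t>0$, and the image of $c$ spans $\langle\rho(c)\rangle$.

Every point $x$ of a maximal cone $\rho$ is the origin $c(0)$ of a generic germ with $\rho(c)=\rho$.
To see this, take a basis $u_1,\dots,u_r$ of $\langle\rho\rangle$ with $u_1$ in the relative interior of $\rho$, and put $c(t)=x+tu_1+\dots+t^ru_r$.

\begin{prop}\label{prop_PL}
Let a countable group $\Gamma$ act on $\Omega$ by PL maps, and let $c$ be a generic germ.
\begin{enumerate}[{\em (1)}]
\item For each $\gamma\in\Gamma$ there is a unique linear map $L(\gamma,c)$ on $\langle\rho(c)\rangle$ which agrees with $\gamma$ on an open subset of $\Omega$ containing $c(t)$ for all small $t>0$.
The map $\gamma c\coloneqq L(\gamma,c)\circ c$ is a generic germ, and $L(\gamma,c)$ induces an isomorphism
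$\langle\rho(c)\rangle\cap\bZ^m\to\langle\rho(\gamma c)\rangle\cap\bZ^m$.
\item Each element of the stabilizer $\Gamma_c$ of $c$ fixes $c(0)$, and is the identity on a non-empty open subset of $\Omega$.
\item Fix a basis of $\langle\rho\rangle\cap\bZ^m$ for every maximal cone $\rho$, and let $\Phi(\gamma)$ be the matrix of $L(\gamma,c)$.
If $\Gamma_c$ is finite, then $\Phi\colon\Gamma\to\GL_r(\bZ)$ is regular, where $r=\dim\rho(c)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\rho=\rho(c)$, and cover $\rho$ by finitely many subcones on which $\gamma$ is linear.
A non-zero linear form on $\langle\rho\rangle$ restricts to a non-zero polynomial along $c$, so it has a constant non-zero sign for small $t>0$.
Hence, for small $t>0$, the point $c(t)$ stays in the interior $U$ in $\langle\rho\rangle$ of one of these subcones.
As $\rho$ is maximal, $U$ is open in $\Omega$.
Let $L$ be the linear map on $\langle\rho\rangle$ which agrees with $\gamma$ on $U$.
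Since $\gamma$ is a homeomorphism, $L$ is injective and $L(U)$ is open in $\Omega$.

For small $t>0$, the point $L(c(t))$ stays in the relative interior of one cone $\rho'$ of the fan.
Thus $L\langle\rho\rangle\subseteq\langle\rho'\rangle$.
Any cone $\rho''\supseteq\rho'$ of the fan meets $L(U)$ in a non-empty open subset of $\rho''$, so $\langle\rho''\rangle\subseteq L\langle\rho\rangle$.
It follows that $\rho'$ is maximal, that $L\langle\rho\rangle=\langle\rho'\rangle$, and that $L\circ c$ is generic.
The map $L$ sends lattice points to lattice points, and so does its inverse $L(\gamma^{-1},L\circ c)$.
This proves (1).

If $\gamma c=c$, then $L$ is the identity because $c$ spans $\langle\rho\rangle$.
So $\gamma$ is the identity on $U$ and on its closure, which gives (2).

For (3), uniqueness gives the chain rule $L(s\gamma,c)=L(s,\gamma c)\circ L(\gamma,c)$.
Hence $\Phi(s\gamma)\Phi(\gamma)^{-1}$ is the matrix of $L(s,\gamma c)$.
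For fixed $s$ there are finitely many such matrices, since $s$ has finitely many linear pieces and the fan is finite.
Finally, $\Phi(\gamma)$ and $\rho(\gamma c)$ determine $\gamma c$, and hence the coset $\gamma\Gamma_c$.
So the cardinality of a fibre of $\Phi$ is at most $|\Gamma_c|$ times the number of maximal cones.
\end{proof}

\begin{rmk}
The mapping class group of a punctured hyperbolic surface acts by PL maps on the cone of measured laminations (peripheral curves allowed), with the intersection numbers with an ideal triangulation as coordinates.
A filling pair of curves is a point of the square of this cone with finite stabilizer.
So Proposition \ref{prop_PL} recovers, for these groups, the finiteness of asymptotic dimension due to Bestvina, Bromberg and Fujiwara \cite{BBF15}.
\end{rmk}

\subsection{The essential skeleton}\label{sub_skeleton}

From now on $K_X+D$ is pseudo-effective.
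Write $D=D_1+\dots+D_k$.
After blowing up strata, we may assume that every non-empty intersection $D_I\coloneqq\bigcap_{i\in I}D_i$ is irreducible.
For $g\in\Aut(V)$, we always denote by
\[
p,q\colon Y\to X
\]
two morphisms from a completion $Y$ of $V$ with $p|_V=\mathrm{id}$ and $q|_V=g$.
Thus $g^*B=p_*q^*B$ for a divisor $B$ on $X$.

By a {\it divisorial valuation} we mean $v=c\cdot\ord_E$, where $E$ is a prime divisor over $X$ and $c\in\bQ_{\ge0}$.
If $B$ is a divisor on a smooth projective birational model of $X$, then $v(B)$ is the value of $v$ on a local equation of $B$.
The group $\Aut(V)$ acts by $(gv)(f)=v(f\circ g)$, so that $(gv)(B)=v(q^*B)$ for $B$ on $X$.
Let $A_{X,D}(v)\ge0$ denote the log discrepancy.

Let $\Sigma(X,D)\subseteq\bR^k$ be the union of the orthants $\bR^I_{\ge0}$ with $D_I\ne\varnothing$.
A rational point $\alpha$ of it defines the monomial valuation $v_\alpha$ with $v_\alpha(D_i)=\alpha_i$.
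We use the following standard facts (cf.~\cite[\S\S3, 5]{JM12}).
\begin{enumerate}[(M1)]
\item The $v_\alpha$ are precisely the divisorial valuations with $A_{X,D}=0$.
\item For an effective divisor $B$ on $X$, the function $\alpha\mapsto v_\alpha(B)$ on $\bQ^I_{\ge0}$ is the minimum of finitely many linear forms with non-negative integer coefficients.
Its value at $(1,\dots,1)$ is $\mult_{D_I}B$, which is at most $B\cdot H^{n-1}$.
\end{enumerate}
In particular, $\alpha\mapsto v_\alpha(f)$ extends to a PL function for each non-zero rational function $f$.
If $B$ is a base point free divisor on any model, then $v(B)=-\min_j v(f_j)$, where the $f_j$ form a basis of $H^0(B)$.
Every divisor is a difference of two such divisors.
So, for every divisor $B$ on any model, $\alpha\mapsto v_\alpha(B)$ extends to a PL function on $\Sigma(X,D)$, which we write as $\alpha\mapsto\alpha(B)$.

For a pseudo-effective $\bR$-divisor $L$ on $X$, Nakayama's asymptotic multiplicity is
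\[
\sigma_v(L)\coloneqq\lim_{\varepsilon\downarrow0}\ \inf\{v(B): 0\le B\equiv L+\varepsilon H\}.
\]
We write $\sigma_Z$ when $v=\ord_Z$.
The following properties are found in \cite[Chapter III, \S\S1, 5]{Nakayama04}.
\begin{enumerate}[(N1)]
\item The function $\sigma_v$ is homogeneous and subadditive on the pseudo-effective cone, and $\sigma_v(B)\le v(B)$ for $B\ge0$.
For a prime divisor $Z\subset X$, the function $\sigma_Z$ vanishes on the closed movable cone.
\item The sum $N_\sigma(L)\coloneqq\sum_{Z\subset X}\sigma_Z(L)Z$ is finite, and the class of $L-N_\sigma(L)$ lies in the closed movable cone.
\item Let $\pi$ be a birational morphism from a smooth projective variety to a normal projective variety, $L$ a pseudo-effective $\bQ$-Cartier divisor on the target, and $F\ge0$ a $\pi$-exceptional $\bQ$-divisor.
Then $\sigma_v(\pi^*L+F)=\sigma_v(L)+v(F)$.
\end{enumerate}

Define
\[
a(v)\coloneqq A_{X,D}(v)+\sigma_v(K_X+D)\ge0,
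\]
and write $a(E)$ for $a(\ord_E)$.
We call $v$, or $E$, {\it essential} if this number is zero.

\begin{lemma}\label{lemma_skeleton}
The function $a$ is $\Aut(V)$-invariant.
The essential valuations are the rational points of a union $\Sigma$ of orthants of $\Sigma(X,D)$, and the action of $\Aut(V)$ on them extends to an action on $\Sigma$ by PL maps.
\end{lemma}
\begin{proof}
Let $D_Y\coloneqq Y\setminus V$.
Every $p$-exceptional divisor lies in $D_Y$, so $K_Y+D_Y=p^*(K_X+D)+F$ with $F$ effective and $p$-exceptional.
Then
\[
A_{Y,D_Y}(v)=A_{X,D}(v)-v(F),\qquad \sigma_v(K_Y+D_Y)=\sigma_v(K_X+D)+v(F),
\]
the second equality by (N3).
Hence $A_{Y,D_Y}(v)+\sigma_v(K_Y+D_Y)=a(v)$.
The same computation with $q$ in place of $p$ shows that the left side equals $a(gv)$.

By (M1), an essential valuation is of the form $v_\alpha$.
Suppose that the support of $\beta$ is contained in that of $\alpha$.
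By (M2), there is a constant $C$ with $v_\beta\le Cv_\alpha$ on effective divisors.
So $v_\beta$ is essential whenever $v_\alpha$ is, and this gives $\Sigma$.
The map
\[
\alpha\longmapsto g\alpha\coloneqq\big(\alpha(q^*D_1),\dots,\alpha(q^*D_k)\big)
\]
is PL on $\Sigma$, and on rational points it is the action on essential valuations.
By continuity it preserves $\Sigma$ and defines a group action.
\end{proof}

We call $\Sigma$ the {\it essential skeleton} of $V$.
It does not see the inessential components of $D$.
The next lemma will show that this loses no information about degrees.

\begin{lemma}\label{lemma_inessential}
The subspace of $N^1(X)_\bR$ spanned by the inessential components of $D$ meets the closed movable cone only in $0$.
\end{lemma}
\begin{proof}
Put $N\coloneqq N_\sigma(K_X+D)$ and $P\coloneqq K_X+D-N$.
Since $A_{X,D}(D_i)=0$, the inessential $D_i$ are components of $N$.
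Let $F\ge0$ be supported on $N$, and take $\varepsilon>0$ with $\varepsilon F\le N$.
For every prime divisor $Z\subset X$, (N1) and (N2) give
\[
\mult_ZN=\sigma_Z\big(P+\varepsilon F+(N-\varepsilon F)\big)\le\varepsilon\sigma_Z(F)+\mult_Z(N-\varepsilon F).
\]
Thus $\mult_ZF\le\sigma_Z(F)$.

Now let $M\equiv F^+-F^-$ lie in the closed movable cone, where $F^\pm\ge0$ are supported on $N$ and have no common component.
A component $Z$ of $F^+$ would satisfy
\[
0<\mult_ZF^+\le\sigma_Z(F^+)\le\sigma_Z(M)+\mult_ZF^-=0.
\]
So $F^+=0$.
As $M$ is pseudo-effective, $F^-=0$ as well.
\end{proof}

\subsection{Curve classes with ends on the skeleton}

The operators $g^*$ on $N^1(X)$ do not define a group action.
We repair this by recording, along with a curve class, the valuations along which it goes to infinity.

The completions of $V$ dominating $X$ form a directed system.
Let $\cN$ be the direct limit of their spaces $N^1(-)_\bR$ under pull-back.
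If $B$ is a divisor on a completion $X'$, then $g$ extends to a morphism from some higher completion to $X'$.
We denote the pull-back of $B$ under this morphism by $g^\sharp B$.
In particular, $g^\sharp B=q^*B$ when $X'=X$.
This defines a right action of $\Aut(V)$ on $\cN$, and $(g\alpha)(B)=\alpha(g^\sharp B)$ for $\alpha\in\Sigma$.
A {\it boundary divisor} is a divisor on a completion whose support is disjoint from $V$.
The operation $g^\sharp$ preserves boundary divisors.

For $\tau=(\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k)\in\Sigma^{2k}$, put $\tau(B)\coloneqq\sum_l(\alpha_l(B)-\beta_l(B))$.
Define
\[
\Omega\coloneqq\{(\tau,\lambda)\in\Sigma^{2k}\times\cN^\vee : \lambda(U)=\tau(U)\text{ for every boundary divisor } U\}.
\]
Then $\Aut(V)$ acts on $\Omega$ by $g(\tau,\lambda)=(g\tau,\lambda\circ g^\sharp)$.
As coordinates on $N_1(X)_\bR$ we use the intersection numbers with a basis of $\NS(X)$ modulo torsion.

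\begin{lemma}\label{lemma_Omega}
Restriction of $\lambda$ to $N^1(X)_\bR$ identifies $\Omega$ with the cone complex
\[
\{(\tau,\xi)\in\Sigma^{2k}\times N_1(X)_\bR : \xi\cdot D_i=\tau(D_i)\text{ for } 1\le i\le k\}.
\]
The action on it is by PL maps.
There is a constant $C$ such that $\|gx\|\le C\,\deg g\,\|x\|$ for all $g\in\Aut(V)$ and all $x$ in $\Omega$ or in $\Sigma$.
\end{lemma}
\begin{proof}
The displayed set is a cone complex, since $\tau(D_i)$ is linear in the coordinates of $\tau$.
Let $B$ be a divisor on a completion $\pi\colon X'\to X$.
Then $B-\pi^*\pi_*B$ is a boundary divisor.
So, for $(\tau,\lambda)\in\Omega$ with restriction $\xi$, we have
\begin{equation}\label{eq_lambda}
\lambda(B)=\xi\cdot\pi_*B+\tau(B-\pi^*\pi_*B).
\end{equation}
Conversely, let $(\tau,\xi)$ lie in the displayed set.
The right side of \eqref{eq_lambda} is additive in $B$ and compatible with pull-back.
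It vanishes if $B\equiv0$, because then $\pi_*B\equiv0$ and $B=\pi^*\pi_*B$ by the negativity lemma.
So it defines $\lambda\in\cN^\vee$.
For a boundary divisor $U$ we have $\xi\cdot\pi_*U=\tau(\pi_*U)$, and hence $\lambda(U)=\tau(U)$.
This proves the first claim.

Write $g(\tau,\xi)=(g\tau,\xi')$.
By \eqref{eq_lambda}, every divisor $B$ on $X$ satisfies
\begin{equation}\label{eq_action}
\xi'\cdot B=\xi\cdot g^*B+\tau(q^*B-p^*g^*B).
\end{equation}
This is a PL function of $(\tau,\xi)$, so the action is PL.

For the estimate, let $B$ be a fixed effective very ample divisor on $X$.
Choose $b$ with $bH-B$ very ample.
Then $g^*B$ is effective and $g^*B\cdot H^{n-1}\le b\deg g$.
Hence the class of $g^*B$ has norm $O(\deg g)$.
Since $q^*B$ is nef, the negativity lemma gives $0\le q^*B\le p^*g^*B$.
By (M2),
\[
0\le\alpha(q^*B)\le\alpha(g^*B)\le b\,\deg g\cdot\max_i\alpha_i\quad\text{for }\alpha\in\Sigma.
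\]
Every divisor is a difference of effective very ample ones.
So the estimate follows from \eqref{eq_action} and the formula for $g\alpha$.
\end{proof}

The last ingredient is a consequence of Weil's regularization theorem; compare \cite{Kraft18}.

\begin{lemma}\label{lemma_bounded}
Let $G\le\Aut(V)$ be a subgroup on which the degree is bounded.
Then a subgroup of finite index in $G$ is contained in a connected algebraic subgroup of $\Aut(V)$.
\end{lemma}
\begin{proof}
A group of birational maps of bounded degree acts by automorphisms on some projective birational model $X'$, with a subgroup of finite index contained in $\Aut^0(X')$ (cf.~\cite{Weil55} and \cite[\S2]{Cantat14}).
So $G$ has a subgroup $G_1$ of finite index whose Zariski closure $A$ in $\Aut^0(X')$ is connected.
We show that the rational action $\mu\colon A\times V\dashrightarrow V$ is a morphism.

Let $Z\subseteq A\times V\times V$ be the closure of the graph of $\mu$.
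Over a dense open subset $A'\subseteq A$, the fibre $Z_a$ is integral and is the closure of the graph of $a$.
The set of points $a\in A'$ for which the first projection $Z_a\to V$ is an isomorphism is constructible.
It contains the dense set $G_1\cap A'$, and hence the generic point of $A$.
After shrinking $A'$, the projection $Z\to A\times V$ is therefore an isomorphism over $A'\times V$.
So $\mu$ is a morphism on $A'\times V$, and thus on $gA'\times V$ for every $g\in G_1$.
The sets $gA'$ cover $A$ because $G_1$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We first check that $\Aut^0(V)$ acts trivially on $\Sigma$ and $\Omega$.
The degree is bounded on a connected algebraic subgroup $A$, so the $A$-orbit of a lattice point is finite by Lemma \ref{lemma_Omega}.
But $A$ has no proper subgroup of finite index, being generated by its complex one-parameter subgroups, which are divisible.
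Hence $A$ fixes all lattice points.
By homogeneity and continuity it fixes all points.
Thus $\Gamma_V$ acts on $\Sigma$ and $\Omega$.

Choose lattice points $\xi_1,\dots,\xi_s$ of $N_1(X)_\bR$ which span the orthogonal complement of the inessential components of $D$.
Let $e_1,\dots,e_k$ be the standard basis of $\bR^k$, and define $\tau_j\in\Sigma^{2k}$ by
\[
\alpha_l=\max\{\xi_j\cdot D_l,0\}\,e_l,\qquad \beta_l=\max\{-\xi_j\cdot D_l,0\}\,e_l.
\]
These points do lie in $\Sigma$, since they are zero when $D_l$ is inessential.
Then $(\tau_j,\xi_j)\in\Omega$.
Put
\[
w\coloneqq\big((\tau_1,\xi_1),\dots,(\tau_s,\xi_s)\big)\in\Omega^s\subseteq\bR^m,
\]
where $\Gamma_V$ acts diagonally on $\Omega^s$.

The upper bound for $\|g\cdot w\|$ is given by Lemma \ref{lemma_Omega}.
For the lower bound, note that $\tau_j$ vanishes on $p$-exceptional divisors.
By \eqref{eq_action}, the number $\xi_j\cdot g^*H$ is therefore the value at $g\cdot w$ of a fixed linear form.
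The class $g^*H$ is movable, and its intersection number with $H^{n-1}$ is $\deg g$.
By Lemma \ref{lemma_inessential}, the function $M\mapsto\max_j|\xi_j\cdot M|$ is positive on the compact slice $\{M\cdot H^{n-1}=1\}$ of the closed movable cone.
Hence
\[
\deg g\le C_1\max_j|\xi_j\cdot g^*H|\le C_2\|g\cdot w\|
\]
with constants independent of $g$.

In particular, the degree is bounded on the stabilizer of $w$ in $\Aut(V)$.
By Lemma \ref{lemma_bounded}, the stabilizer of $w$ in $\Gamma_V$ is finite.
This proves (1).
The orbit map $\Gamma_V\to\bZ^m$ now has fibres of bounded cardinality, which gives countability and (3).
Finally, a generic germ with origin $w$ has finite stabilizer by Proposition \ref{prop_PL}\,(2).
So (2) follows from Proposition \ref{prop_PL}\,(3), Lemma \ref{lemma_regular} and \eqref{eq_Ji}.
\end{proof}

\begin{remark}\label{rmk_neutral}
The degree is bounded on $\Aut^0(V)$, since this group fixes $w$.
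By Lemma \ref{lemma_bounded}, it has a connected algebraic subgroup of finite index.
That subgroup contains every connected algebraic subgroup, so it equals $\Aut^0(V)$.
An action of $\bG_a$ would extend to some completion, by \cite{Sumihiro74} and equivariant resolution, and this is excluded by \cite[Theorem 1.1]{Hu}.
So $\Aut^0(V)$ is semi-abelian, and its dimension is at most $n$ by \cite[Lemma 2.2]{Hu}.
\end{remark}

\section{Proof of Theorem \ref{ThmB}}

In this section $V$ is affine and $\bar\kappa(V)=0$.
We choose $X$ as in \S\ref{sub_skeleton} so that it also dominates the projective closure of $V$ for some closed embedding in an affine space.
Let $N$ be the unique effective $\bQ$-divisor with $N\sim_\bQ K_X+D$, and put
\[
\cR\coloneqq H^0(V\setminus\Supp N,\cO).
\]
The fraction field of $\cR$ is $\bC(V)$, because $V$ is affine.

\subsection{Preliminaries}

Let $W$ be a finite set of essential prime divisors over $X$ which contains the essential components of $D$.
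For $t\in\bZ^W$, put
\[
\cR(W,t)\coloneqq\{f\in\cR:\ord_Ff\ge t_F\text{ for all } F\in W\}.
\]

\begin{lemma}\label{lemma_CY}
We have $a(v)=A_{X,D}(v)+v(N)$ for every divisorial valuation $v$.
The ring $\cR$ is $\Aut(V)$-invariant, and each $\cR(W,t)$ is finite-dimensional.
\end{lemma}
\begin{proof}
Let $B$ be the pull-back to $X$ of the hyperplane at infinity.
It is big and base point free, and its support is $D$.
For a general $B'\in|B|$ and a small rational $\varepsilon>0$, the divisor $\Delta\coloneqq D-\varepsilon B+\varepsilon B'$ is big, the pair $(X,\Delta)$ is klt, and $K_X+\Delta\sim_\bQ N$.
By \cite[Theorem 1.2 and Corollary 3.9.2]{BCHM10}, there is a log terminal model $\varphi\colon X\dashrightarrow X'$ of $(X,\Delta)$ on which $K_{X'}+\varphi_*\Delta$ is semiample.
This divisor is $\bQ$-linearly trivial, as $\bar\kappa(V)=0$.
Hence the pull-back of $N$ to a common resolution is exceptional over $X'$.
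By (N3), we get $\sigma_v(K_X+D)=v(N)$, which is the first claim.

It follows that the components of $N$ meeting $V$ are the prime divisors $Z$ of $V$ with $a(Z)>1$.
So $\cR$ is invariant by Lemma \ref{lemma_skeleton}.

The inessential components of $D$ lie in $\Supp N$, and $\varphi$ contracts every component of $N$.
Since $\varphi^{-1}$ contracts no divisor, the functions in $\cR(W,t)$ are sections of one fixed Weil divisor on $X'$.
They therefore form a finite-dimensional space.
\end{proof}

We also need Ambro's form of the Esnault--Viehweg injectivity theorem.

\begin{thm}[{cf.~\cite[Theorem 2.3]{Ambro14} and \cite[Theorem 1.1]{Fujino17}}]\label{thm_injectivity}
Let $Y$ be a smooth projective variety and $\Delta$ a $\bQ$-divisor on $Y$ with SNC support and coefficients in $(0,1]$.
Let $L$ be a divisor with $L\sim_\bQ K_Y+\Delta$, and $G$ an effective divisor with $\Supp G\subseteq\Supp\Delta$.
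Then $H^i(Y,L)\to H^i(Y,L+G)$ is injective for all $i$.
\end{thm}

\subsection{Unique continuation}

Suppose that $g$ is the identity near a point $\ord_E$ of $\Sigma$, and that $h\circ g$ has a milder pole than $h$ along some other essential divisor.
The following lemma transfers part of this gain to $h$, and keeps the leading term of $h$ along $E$.

\begin{lemma}\label{lemma_improve}
Let $E$ be an essential prime divisor over $X$, and let $g\in\Aut(V)$ be the identity on a neighbourhood of $\ord_E$ in $\Sigma$.
Let $W$ be a finite set of essential prime divisors over $X$, and let $0\ne h\in\cR$.
Then there is $\tilde h\in\cR$ such that
\begin{enumerate}[{\em (1)}]
\item $\ord_E(h-\tilde h)>\ord_Eh$;
\item $\ord_F\tilde h\ge\ord_Fh$ for all $F\in W$, with strict inequality if $\ord_F(h\circ g)>\ord_Fh$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h'\coloneqq h\circ g\in\cR$ and $u\coloneqq h'/h$.
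Take a log resolution $\pi\colon Y\to X$ of the divisors $D$, $N$, $\divi h$ and $\divi h'$, on which $E$ and all members of $W$ appear.
Let $B$ be the reduced SNC divisor formed by the $\pi$-exceptional divisors and the strict transforms of the components of these four divisors.
Then $B$ contains $E$, the members of $W$, and the supports of $\pi^*D$, $\pi^*N$ and $\divi u$.
By Lemma \ref{lemma_CY},
\begin{equation}\label{eq_canonical}
K_Y+B\sim_\bQ\sum_{F\subseteq B}a(F)F.
\end{equation}

Write $u_F\coloneqq\ord_Fu$.
We have $u_E=0$, since $g$ fixes $\ord_E$.
We claim that $u_F=0$ for every essential component $F\ne E$ of $B$ which meets $E$.
Let $v_j$ be the monomial valuation with weights $(1,1/j)$ along $(E,F)$ at a component of $E\cap F$.
On divisors supported on $B$ it agrees with $\ord_E+\frac1j\ord_F$.
Its log discrepancy is linear in the weights as well, so $a(v_j)=a(E)+\frac1ja(F)=0$.
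Thus $v_j$ is a point of $\Sigma$, and its coordinates $v_j(D_i)$ tend to those of $\ord_E$.
For large $j$ it is fixed by $g$, and then $0=v_j(u)=u_F/j$.
This proves the claim.

Choose a rational number $0<\varepsilon<1$ such that every component $F$ of $B$ satisfies $\varepsilon|u_F|<1$, and also $\varepsilon|u_F|<a(F)$ if $a(F)>0$.
Put
\[
M\coloneqq\sum_{F\subseteq B}\lfloor a(F)-\varepsilon u_F\rfloor F,
\qquad
\Delta\coloneqq\sum_{F\subseteq B,\ F\ne E}\big(1-\{a(F)-\varepsilon u_F\}\big)F,
\]
where $\{\cdot\}$ is the fractional part.
The coefficients of $\Delta$ lie in $(0,1]$, and its support is $B-E$.
Since $\sum u_FF$ is principal and $a(E)=u_E=0$, the relation \eqref{eq_canonical} gives
\[
M-E\sim_\bQ K_Y+\Delta.
\]

Write $M=M^+-M^-$ with $M^\pm$ effective and without common components.
Neither of them contains $E$.
A component $F$ of $M^-$ is essential and has $u_F>0$, so $M^-$ is disjoint from $E$ by the claim.
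The inclusion $\cO_Y(M)\subseteq\cO_Y(M^+)$ therefore maps the sequence
\[
0\to\cO_Y(M-E)\to\cO_Y(M)\to\cO_E(M)\to0
\]
to the corresponding sequence for $M^+$, and is an isomorphism on the third terms.
The constant function $1\in H^0(Y,M^+)$ restricts to a section of $\cO_E(M)$.
The obstruction in $H^1(Y,M-E)$ to lifting this section maps to zero in $H^1(Y,M-E+M^-)$.
By Theorem \ref{thm_injectivity}, the obstruction itself is zero.
Hence there is a rational function $\psi$ with
\[
\divi\psi+M\ge0\quad\text{and}\quad\ord_E(\psi-1)>0.
\]

Put $\tilde h\coloneqq h\psi$.
Then (1) holds.
For $F\in W$ we have $\ord_F\psi\ge\lceil\varepsilon u_F\rceil$.
The right side is $1$ if $u_F>0$ and $0$ otherwise, which gives (2).

It remains to see that $\tilde h$ has no pole along a prime divisor $Z$ of $V\setminus\Supp N$.
This is clear if the strict transform of $Z$ is not in $B$.
Otherwise $h$ or $h'$ vanishes along $Z$.
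Since $a(Z)=1$, we get
\[
\ord_Z\tilde h\ge\ord_Zh-1+\varepsilon u_Z=(1-\varepsilon)\ord_Zh+\varepsilon\ord_Zh'-1>-1.
\]
The left side is an integer, so it is non-negative.
\end{proof}

\begin{prop}\label{prop_unique}
If $g\in\Aut(V)$ is the identity on a non-empty open subset of $\Sigma$, then it is the identity on $\Sigma$.
\end{prop}
\begin{proof}
We may assume that $\Sigma\ne\{0\}$.
By homogeneity and the density of rational points, $g$ is the identity near $\ord_E$ for some essential prime divisor $E$ over $X$.
Let $F$ be any essential prime divisor over $X$, and write $g\cdot\ord_F=\ord_{F'}$.
We claim that $\ord_{F'}\le\ord_F$ on $\cR\setminus\{0\}$.

Assume instead that $\ord_{F'}f>\ord_Ff$ for some non-zero $f\in\cR$.
Let $W$ consist of $F$, $F'$ and the essential components of $D$, and put $t_G\coloneqq\ord_Gf$ for $G\in W$.
The space $\cR(W,t)$ contains $f$ and is finite-dimensional, so $\ord_E$ takes finitely many values on its non-zero elements.
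Among the $h\in\cR(W,t)$ with $\ord_Fh=t_F$, choose one for which $\ord_Eh$ is maximal.
Then
\[
\ord_F(h\circ g)=\ord_{F'}h\ge t_{F'}>t_F=\ord_Fh.
\]
Lemma \ref{lemma_improve} gives $\tilde h\in\cR(W,t)$ with $\ord_F\tilde h>t_F$ and $\ord_E(h-\tilde h)>\ord_Eh$.
But $h-\tilde h$ lies in $\cR(W,t)$ and has order $t_F$ along $F$.
This contradicts the choice of $h$, and the claim follows.

The claim for $g^{-1}$ and $F'$ is the opposite inequality.
So $\ord_F$ and $\ord_{F'}$ agree on $\cR$, and hence on its fraction field.
Thus $g$ fixes every rational point of $\Sigma$, and by continuity every point.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}

Let $G$ be the kernel of the action of $\Aut(V)$ on $\Sigma$.
It contains $\Aut^0(V)$ and preserves each space $\cR(W,t)$.
Choose $t$ so that this space contains generators of the coordinate ring of $V$.
Then $G$ acts linearly on a finite-dimensional space of functions which generates $\bC(V)$, so the degree is bounded on $G$.
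By Lemma \ref{lemma_bounded}, the group $G/\Aut^0(V)$ is finite.
Together with Proposition \ref{prop_unique}, this proves (1).

If $d=0$, then $\Gamma_V$ is finite and we are done.
Otherwise, let $\bR^I_{\ge0}\subseteq\Sigma$ be an orthant of dimension $d$, and let $c$ be a generic germ in it with $c(0)=(1,\dots,1)$.
By (1) and Proposition \ref{prop_PL}\,(2), the stabilizer of $c$ in $\Gamma_V$ is finite.
So Proposition \ref{prop_PL}\,(3) gives a regular map $\Phi\colon\Gamma_V\to\GL_d(\bZ)$.
Assertion (2) follows from Lemma \ref{lemma_regular} and \eqref{eq_Ji}.

For (3), we show that $\|\Phi(g)\|=O(\deg g)$.
Recall that the coordinates of $g\alpha$ are the functions $\alpha(q^*D_i)$.
So it suffices to bound the slopes along $c$ of $\alpha\mapsto\alpha(q^*B)$, for a fixed effective very ample divisor $B$ on $X$.
Choose members $B_0,\dots,B_n$ of $|B|$ without a common point.
The divisor $p^*g^*B_j-q^*B_j$ equals $p^*g^*B-q^*B$ for each $j$, and $\min_j\alpha(q^*B_j)=0$.
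Therefore
\[
\alpha(q^*B)=\alpha(g^*B)-\min_j\alpha(g^*B_j).
\]
Let $Z$ be one of the effective divisors $g^*B$, $g^*B_j$.
By (M2), near $c(t)$ for small $t>0$, the function $\alpha\mapsto\alpha(Z)$ is a linear form with non-negative coefficients.
Letting $t\to0$, we see that the sum of these coefficients is
\[
\mult_{D_I}Z\le Z\cdot H^{n-1}=O(\deg g).
\]
This gives the required bound on $\Phi(g)$.

The group $\GL_d(\bZ)$ has $O(R^{d(d-1)})$ elements of norm at most $R$.
This is trivial for $d=1$, and follows from \cite{DRS93} for $d\ge2$.
Since the fibres of $\Phi$ have bounded cardinality, we obtain (3). \qed

\end{document}
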